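\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Exchange distance of basis sequences in regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two sequences of $k$ bases of a regular matroid of rank $r$ with the same multiset union are joined by at most $2(k-1)r^4$ symmetric exchanges. A polynomial bound was previously known for $k=2$ and for graphic matroids. The main step is a positive answer, for regular matroids, to the common basis problem of Seymour and White. We also determine all binary matroids for which that problem has a positive answer.
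\end{abstract}

\section{Preliminaries}
\label{sec:intro}

White \cite{white} conjectured that two sequences of bases of a matroid with the same multiset union can be transformed into each other by symmetric exchanges. In this paper we show that for regular matroids the number of exchanges needed is polynomial in the rank and linear in the length $k$ of the sequences. Our argument has some resemblance to that of Yamaguchi, Ogawa and Takemura \cite{yot} for the Birkhoff model, which goes back to Jacobson and Matthews \cite{jm}. There, one row is moved toward its target, the resulting defect is carried by an improper row, and the defect is repaired with the help of one other row. Matroid terminology follows \cite{oxley}.

Larson \cite{larson} refuted White's conjecture with a binary matroid, so some restriction on the matroid is necessary. Blasiak \cite{blasiak} proved the conjecture for graphic matroids. For regular matroids, B\'erczi, M\'atrav\"olgyi and Schwarcz \cite{bms} proved the case $k=2$ with a polynomial bound. Ercan \cite{ercan} recently proved the conjecture for regular matroids and all $k$, and gave bounds $O_r(k)$ for fixed rank. The exchange distance for general $k$ was studied for split matroids in \cite{bz}, and shown to be polynomial for graphic matroids in \cite{graphic}. To our knowledge, no bound polynomial in $r$ was known for regular matroids for any $k\ge3$.

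Let $M$ be a matroid of rank $r$ on $E$. We identify subsets of $E$ with their indicator vectors, and multisets with nonnegative integer vectors. The signs $+$ and $-$ denote vector operations. For a multiset $A$, the size $|A|$ counts multiplicities and $\rk A$ is the rank of its support.

A {\em dataset} is a sequence $(B_1,\dots,B_k)$ of bases, called its {\em rows}. For the model $p(B)\propto\prod_{e\in B}\psi_e$ on bases, the sufficient statistic of the dataset is $B_1+\dots+B_k$. A {\em quadratic move} replaces two rows $B_i,B_j$ by any two bases with the same sum. It is a {\em symmetric exchange} if the new rows are $B_i-e+f$ and $B_j-f+e$. For example, for the spanning trees of the complete graph $K_4$,
\begin{equation}
\label{eq:example}
\begin{bmatrix}12&23&34\\13&14&24\end{bmatrix}
\ \rightarrow\
\begin{bmatrix}12&13&34\\23&14&24\end{bmatrix}
\ \rightarrow\
\begin{bmatrix}12&13&24\\23&14&34\end{bmatrix}
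\end{equation}
is a quadratic move performed as two symmetric exchanges.

Write $\lambda(A)=\rk A+\rk(E-A)-r$ for $A\subseteq E$. We use the following four known results.
\begin{description}
\item[(R1)] (Matroid union; see \cite[Chapter 42]{schrijver}.) A multiset $A$ is a sum $I_1+\dots+I_k$, with $I_i$ independent in the matroid $M_i$, if and only if $|A'|\le\sum_i\rk_{M_i}A'$ for every submultiset $A'$ of $A$.
\item[(R2)] (Weight splitting \cite{frank}.) If $B$ has maximum $c$-weight among the common bases of $N_1$ and $N_2$, then $c=c_1+c_2$, where $B$ is a basis of $N_i$ of maximum $c_i$-weight for $i=1,2$.
\item[(R3)] (\cite[Theorem 1.1]{bms}.) In a regular matroid of rank $r\ge2$, two ordered pairs of bases with the same sum are joined by at most $2r^2$ symmetric exchanges.
\item[(R4)] (Seymour \cite{seymour}; see \cite[Section 9.3 and Chapter 13]{oxley}.) Let $M$ be a 3-connected regular matroid that is not graphic, cographic or isomorphic to $R_{10}$. Then $E$ has a partition $(P,Q)$ with $|P|,|Q|\ge6$ and $\lambda(P)=2$. In a binary representation of $M$, the spans of $P$ and $Q$ have exactly three nonzero vectors in common. The matroids $M_P$ and $M_Q$ obtained by adding these three vectors to $P$ and to $Q$ are isomorphic to minors of $M$.
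\end{description}

\section{Main result and its proof}
\label{sec:main}

We prove the following bound.

\begin{theorem}
\label{thm:main}
Let $M$ be a regular matroid of rank $r\ge2$. Two datasets of $k$ rows with the same sufficient statistic are joined by at most $(k-1)\,r\min(k-1,r)$ quadratic moves, and by at most $2(k-1)\,r^3\min(k-1,r)$ symmetric exchanges.
\end{theorem}

The second bound follows from the first by (R3). To prove the first, we need the following definition, whose terminology follows \cite{yot}.

\begin{definition}
Let $B,B'$ be bases and let $x,y\in E$. The vector $B-x+y$ is an {\em improper row} if it is not a basis. The pair $(B-x+y,\,B')$ is {\em resolvable} if its sum is a sum of two bases.
\end{definition}

An improper row may have an entry $-1$ or $2$, or may be a dependent set. In \cite{yot} the improper row is resolved after it has been created. We ask instead whether the two rows can be rearranged beforehand so that no improper row appears.

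\begin{definition}
\label{def:sw}
$M$ has the {\em Seymour--White property} if, whenever $(B-x+y,\,B')$ is resolvable, there are bases $C,C'$ such that $C+C'=B+B'$ and $C-x+y$ is a basis.
\end{definition}

In \eqref{eq:example}, replacing $12$ by $34$ makes the first row of the left dataset improper, while the same replacement is allowed in the right dataset. Up to parallel elements, Definition \ref{def:sw} is the case $k=2$ of a conjecture of Laso\'n \cite{lason}, who traces that case to Seymour and White. Ercan \cite{ercan} showed that it holds in rank at most three and fails for binary matroids of every larger rank.

The property passes to minors. Indeed, write a minor as $M/X\backslash Y$ with $X$ independent and $Y$ coindependent, and add $X$ to both rows. The following proposition is proved in Section \ref{sec:structure}.

\begin{proposition}
\label{prop:regular}
Every regular matroid has the Seymour--White property.
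\end{proposition}

In the remainder of this section we use only that $M$ has this property. We increase the overlap between the first row and its target one step at a time. A step may send a defect through many rows, and we merge these rows two at a time until one row takes the whole defect.

For a basis $B$, let $G(B)$ be the digraph on $E$ with an arc $y\to x$ of length zero whenever $x\in B$, $y\notin B$ and $B-x+y$ is a basis. Then $B$ has maximum $p$-weight if and only if $p(y)\le p(x)$ for all these arcs. Given rows $B_1,\dots,B_m$, write $y\reach x$ if $G(B_1)\cup\dots\cup G(B_m)$ has a path, possibly empty, from $y$ to $x$. Call $F\subseteq E$ {\em tight} if no arc of this digraph leaves $F$. Equivalently, $B_j\cap F$ spans $F$ for every $j$.

\begin{definition}
Let $\Gamma$ be a digraph on $E$ with real arc lengths. The rows $B_1,\dots,B_m$ {\em violate} $\Gamma$ if $\Gamma\cup G(B_1)\cup\dots\cup G(B_m)$ has a cycle of negative length.
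\end{definition}

We first separate the pieces of such a cycle. The ordering argument is a familiar one in weighted matroid intersection (cf.\ \cite[Chapter 41]{schrijver}).

\begin{lemma}
\label{lem:layers}
Suppose that $B_1,\dots,B_m$ violate $\Gamma$. Then for some $q\ge0$ there are tight sets $\emptyset=F_0\subset F_1\subset\dots\subset F_q$ and distinct elements $y_i,x_i\in F_i-F_{i-1}$ with $y_i\reach x_i$, such that $\Gamma$ together with the arcs $y_i\to x_i$ of length zero has a negative cycle.
\end{lemma}

\begin{proof}
Add to $\Gamma$ a new arc $y\to x$ of length zero for all distinct $y,x$ with $y\reach x$. Choose a negative cycle with the fewest arcs of $\Gamma$ and, subject to this, the fewest arcs. Let $y_i\to x_i$, $1\le i\le q$, be its new arcs. By transitivity, no two of them are consecutive.

Write $i\succ j$ if $i\ne j$ and $y_i\reach x_j$. In this case the part of the cycle from $x_j$ to $y_i$ closes up to a walk of the same length with fewer arcs of $\Gamma$. Hence this part has nonnegative length. If $i_1\succ i_2\succ\dots\succ i_s\succ i_1$, then the corresponding parts, joined by the arcs $y_{i_t}\to x_{i_t}$, go around the cycle a positive number of times. Their total length is then negative, which is a contradiction.

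We may therefore renumber so that $y_i\reach x_j$ implies $j\le i$. Let $F_i$ be the set of elements reachable from $y_1,\dots,y_i$. Then $F_i$ is tight and $x_i\in F_i-F_{i-1}$. Since $y_i\reach x_i$, also $y_i\notin F_{i-1}$.
\end{proof}

\begin{lemma}
\label{lem:few}
If $B_1,\dots,B_m$ violate $\Gamma$, then at most $r$ of these rows violate $\Gamma$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:layers}, and let $d_i$ be the smallest number of arcs in a path from $y_i$ to $x_i$. It suffices to show $d_i\le\rk F_i-\rk F_{i-1}$, since then these paths have at most $r$ arcs in total.

Put $R_{-1}=F_{i-1}$. For $t\ge0$, let $R_t\subseteq F_i$ consist of $F_{i-1}$ and the elements reachable from $y_i$ in at most $t$ steps. For every $j$, the set $B_j\cap R_t$ spans $R_{t-1}$. So if $\rk R_t=\rk R_{t-1}$, then $R_t$ is tight and contains $x_i$. Hence the rank increases for each $t=0,\dots,d_i-1$.
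\end{proof}

Next we merge rows. This is the only place where the Seymour--White property is used.

\begin{lemma}
\label{lem:merge}
If $B_1,\dots,B_m$ violate $\Gamma$, $m\ge1$, then at most $m-1$ quadratic moves among them produce a row that violates $\Gamma$ by itself.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Let $m=2$ and apply Lemma \ref{lem:layers}. Put $F_{q+1}=E$ and $M_i=(M|F_i)/F_{i-1}$ for $1\le i\le q+1$. By tightness, the part $B_j^i$ of $B_j$ in $F_i-F_{i-1}$ is a basis of $M_i$.

We claim that $(B_1^i-x_i+y_i,\,B_2^i)$ is resolvable in $M_i$ for $i\le q$. Its sum is nonnegative, because $x_i$ is the head of an arc and so lies in $B_1$ or $B_2$. If the condition in (R1) fails, then it fails on a set $A\subseteq F_i-F_{i-1}$ that contains $y_i$ but not $x_i$ and satisfies $|B_1\cap A|=|B_2\cap A|=\rk_{M_i}A$. Then $F_{i-1}\cup A$ is tight, contrary to $y_i\reach x_i$.

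Thus $B_1^i+B_2^i=C_1^i+C_2^i$, where $C_1^i$, $C_2^i$ and $C_1^i-x_i+y_i$ are bases of $M_i$. Put $C_j=C_j^1+\dots+C_j^q+B_j^{q+1}$. A union of bases of $M_1,\dots,M_{q+1}$ is a basis of $M$. Hence $(B_1,B_2)\to(C_1,C_2)$ is a quadratic move and $G(C_1)$ contains all the arcs $y_i\to x_i$. So $C_1$ violates $\Gamma$.

For $m>2$, apply the case of two rows to $B_{m-1},B_m$ and the digraph $\Gamma\cup G(B_1)\cup\dots\cup G(B_{m-2})$. After one move, $m-1$ rows violate $\Gamma$, and we continue by induction.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $(B_1,\dots,B_k)$ and $(D_1,\dots,D_k)$ have the same sufficient statistic, and suppose $B_1\ne D_1$. Then $|B_1\cap D_1|$ can be increased by at most $\min(k-1,r)$ quadratic moves on the first dataset.
\end{lemma}

\begin{proof}
Let $c$ be the indicator vector of $D_1$. Let $\Gamma$ consist of the arcs $y\to x$ of $G(B_1)$, now with length $c(x)-c(y)$. Recall that a digraph has no negative cycle if and only if some function $p$ satisfies $p(u)\le p(v)+\ell$ for each arc $u\to v$ of length $\ell$. For $\Gamma$, these inequalities say that $B_1$ has maximum $(p+c)$-weight.

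Suppose that $B_2,\dots,B_k$ do not violate $\Gamma$. Then there is $p$ such that $B_1$ has maximum $(p+c)$-weight and the other rows have maximum $p$-weight. Therefore
\[
c(B_1)+\sum_i p(B_i)\ \ge\ c(D_1)+\sum_i p(D_i).
\]
The two sums are equal, so $B_1=D_1$, a contradiction. Hence $B_2,\dots,B_k$ violate $\Gamma$. Since $\Gamma$ itself has no cycle, Lemmas \ref{lem:few} and \ref{lem:merge} show that at most $\min(k-1,r)-1$ moves among these rows produce a row $C$ that violates $\Gamma$.

It remains to find one move on $(B_1,C)$ that increases $c(B_1)$. Put $N=(M|(B_1\cup C))/(B_1\cap C)$. If there is no such move, then $B_1\setminus C$ has maximum $c$-weight among the common bases of $N$ and $N^*$. Take $c_1,c_2$ from (R2) and put $p=-c_2$. In $N$, the basis $B_1\setminus C$ has maximum $(p+c)$-weight and $C\setminus B_1$ has maximum $p$-weight. In $\Gamma\cup G(C)$, no arc leaves an element of $B_1\cap C$ and no arc enters an element outside $B_1\cup C$. So every cycle consists of exchanges in $N$, and has nonnegative length. This contradicts the choice of $C$.
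\end{proof}

We can now assemble the proof of Theorem \ref{thm:main}. After at most $r$ applications of Lemma \ref{lem:step}, the first row equals $D_1$. We set this row aside and treat the remaining rows in the same way. Once $k-1$ rows agree with their targets, so does the last. This gives the bound $(k-1)\,r\min(k-1,r)$.

\section{Structure of resolvable pairs}
\label{sec:structure}

In this section we prove Proposition \ref{prop:regular}. The plan of contracting tight sets, using a vertex of small degree and then applying Seymour's decomposition follows \cite{blasiak,bms}. Boundary data on the common triangle of a 3-sum are also used in \cite{ercan}.

An {\em instance} in $M$ is a multiset $Z$ together with {\em targets} $x,y\in E$ such that $Z+x$ and $Z+y$ are sums of two bases. A {\em solution} is a decomposition $Z=I+B$ such that $B$, $I+x$ and $I+y$ are bases. Taking $Z=B+B'-x$ in Definition \ref{def:sw}, we see that $M$ has the Seymour--White property if and only if every instance has a solution. Instances with $x=y$ always have one.

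For $x\ne y$, the {\em dual instance} is $Z^*=2E-Z-x-y$ in $M^*$, with the same targets. Its solutions correspond to those of $Z$ by $I^*=E-I-x-y$ and $B^*=E-B$.

Put $\df A=2\rk A-|A|$. A multiset is {\em critical} if its value of $\df$ is one and each of its nonempty submultisets has $\df\ge1$. In particular, it is a set. By (R1), a critical spanning set together with any two non-loops is an instance. We use this fact repeatedly.

\subsection{Minimal counterexamples}
\label{subsec:minimal}

Consider a class of matroids closed under minors and duality. Suppose that $(Z,x,y)$ is an instance without a solution, in a member $M$ of the class with $|E|$ as small as possible. The dual instance in $M^*$ is then a minimal counterexample too.

\begin{lemma}
\label{lem:basic}
$Z$ and $Z^*$ are critical spanning sets of $M$ and $M^*$, and both contain $E-x-y$. Moreover $M$ and $M^*$ are simple and have rank at least three.
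\end{lemma}

\begin{proof}
Suppose that $\df A=0$ for a nonempty submultiset $A$ of $Z$. In any decomposition of $Z+x$ or $Z+y$ into two bases, the elements in $\cl(A)$ are exactly those of $A$, and each basis contains $\rk A$ of them. So $(Z-A,x,y)$ is an instance in $M/A$. A solution of it, together with a decomposition of $A$ into two bases of $\cl(A)$, solves $Z$. Hence there is no such $A$. As $|Z|=2r-1$, the set $Z$ is critical and spanning. The same holds for $Z^*$, and $Z+Z^*=2E-x-y$ shows that both contain $E-x-y$.

Every element occurs in $Z+x+y$, so there are no loops. If $e$ and $f$ are parallel, replace $f$ by $e$ in $Z$ and in the targets. A solution in $M\backslash f$ gives a solution in $M$. So $M$ is simple.

If $r=1$, take $I=\emptyset$. If $r=2$, then $|Z|=3$, and we take for $I$ an element of $Z$ other than $x,y$. The statements on $M^*$ follow by duality.
\end{proof}

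\begin{lemma}
\label{lem:strict}
If $A\subsetneq Z$ and $|A|\ge2$, then $\df A\ge2$.
\end{lemma}

\begin{proof}
Otherwise choose a maximal critical set $A\subsetneq Z$ with $|A|\ge2$. Then $\rk A\ge2$. Put $R=Z-A$. For $R'\subseteq R$ we have $\df(A+R')=1+2\rk_{M/A}R'-|R'|$. Hence
\begin{equation}
\label{eq:rest}
|R'|\le2\rk_{M/A}R',\qquad\text{with equality exactly for $R'=\emptyset$ and $R'=R$.}
\end{equation}
By (R1), $R=S+S'$ for two bases $S,S'$ of $M/A$. In the proper minor $M/S$, the set $A$ is critical and spanning.

\begin{description}
\item[Case 1] $x,y\in\cl(A)$.\\
Let $A=I_A+B_A$ be a solution in $M/S$ for the targets $x,y$. Then $I=I_A+S$ and $B=B_A+S'$ solve $Z$.

\item[Case 2] One of the targets, say $y$, is not in $\cl(A)$.\\
Since $\df R\ge1$, we have $\rk R>|S|$, so some $z\in S'$ is a non-loop of $M/S$. Put $x'=x$ if $x\in\cl(A)$, and $x'=z$ otherwise. Let $A=I_A+B_A$ be a solution in $M/S$ for the targets $x',z$, and choose $t\in B_A$ outside $\cl(I_A)$.

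In the proper minor $N=M/I_A$, the elements $x,y$ are non-loops. We claim that $R+t$ is critical and spanning in $N$. It has $2\rk N-1$ elements. Its subsets containing $t$, and the nonempty proper subsets of $R$, have $\df\ge1$ in $N$ by \eqref{eq:rest}. Finally $R$ has $\df=2$ in $N$, since $S+z$ is a basis of $N$.

Let $R+t=I'+B'$ be a solution in $N$ for the targets $x,y$. Note that $\cl(I_A+t)=\cl(B_A)=\cl(A)$. If $t\in B'$, then $I=I'+I_A$ and $B=B'-t+B_A$ solve $Z$. If $t\in I'$, then $I=I'-t+B_A$ and $B=B'+I_A$ solve $Z$.
\end{description}
Both cases contradict the choice of $Z$.
\end{proof}

For $A\subseteq E$ we have $2\rk_{M^*}A-|A|=2\lambda(A)-\df A$. So Lemma \ref{lem:strict} for the dual instance gives
\begin{equation}
\label{eq:dual}
\df A\le2\lambda(A)-2\qquad\text{if $A\subseteq E-x-y$, \ $|A|\ge2$, \ $A\ne Z^*$.}
\end{equation}
Also, for every partition $(P,Q)$ of $E$,
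\begin{equation}
\label{eq:sum}
\df(P\cap Z)+\df(Q\cap Z)=2\rk(P\cap Z)+2\rk(Q\cap Z)-2r+1\le2\lambda(P)+1 .
\end{equation}

\begin{lemma}
\label{lem:connected}
$M$ is 3-connected, and is not graphic, cographic or isomorphic to $R_{10}$.
\end{lemma}

\begin{proof}
There are no loops or coloops. Let $(P,Q)$ be a partition with $|P|,|Q|\ge2$. If $|P\cap Z|\le1$, then $Q\cap Z$ has at least $2r-2$ elements and $\df\ge1$, so it spans $M$. Then $\lambda(P)=\rk P\ge2$, as $M$ is simple. The case $|Q\cap Z|\le1$ is symmetric. Otherwise $\lambda(P)\ge2$ by Lemma \ref{lem:strict} and \eqref{eq:sum}. So $M$ is 3-connected.

Suppose that $M$ is the matroid of a connected graph. With edge multiplicities $Z+x+y$, this graph has $r+1$ vertices and $2r+1$ edges, so some vertex has degree at most three. Since $M^*$ is simple, the edges at this vertex form a triangle of $M^*$ and each has multiplicity one. This triangle is contained in $Z^*$, and $|Z^*|\ge5$, contrary to Lemma \ref{lem:strict} for $Z^*$. The cographic case is dual.

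The elements of $R_{10}$ are the edges of $K_5$, and its bases are the connected spanning subgraphs with exactly one cycle, of odd length. Here $|Z|=9$, so we may assume $Z=E-x$. By symmetry, $x=12$ and $y\in\{24,35\}$. Then $I=\{23,34,45,51\}$ and $B=\{13,35,52,24,41\}$ form a solution.
\end{proof}

\subsection{The two sides of a 3-separation}
\label{subsec:sides}

From now on the class is that of regular matroids. By Lemma \ref{lem:connected}, (R4) applies. The matroids $M_P$ and $M_Q$ are regular and smaller than $M$, so all their instances have solutions.

We regard elements as binary vectors and write $\spn{S}$ for the span of $S$. Put $L=\spn P\cap\spn Q$, and call its three nonzero vectors {\em points}. Put $P'=P\cap Z$ and $Q'=Q\cap Z$. Each has at least four elements, hence $\df\ge2$. By \eqref{eq:sum}, $P'$ and $Q'$ span $\spn P$ and $\spn Q$, and we may name the sides so that
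\[
\df P'=2,\qquad \df Q'=3 .
\]

\begin{lemma}
\label{lem:sides}
\begin{enumerate}
\item[(a)] No point lies in $Q'$, and at most one point lies in $P'$.
\item[(b)] If $A\subseteq Q'$ and $L\subseteq\spn A$, then $\df A\ge3$, with equality only for $A=Q'$.
\item[(c)] $P'+p$ is critical for every point $p\notin P'$, and $Q'+p+q$ is critical for all distinct points $p,q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $P'$ with one more element, or $Q'$ with two more elements, is a proper subset of $Z$ with $\df=1$. This contradicts Lemma \ref{lem:strict}. Part (b) follows from $\df(A+P')=\df A-2$ and the same lemma.

For (c), both sets have $\df=1$. Let $A$ be a subset of $P'$ or of $Q'$ that does not contain $p$. If $p\notin\spn A$, then $\df(A+p)=\df A+1$. If $p\in\spn A$, then $|A|\ge2$ and $\df(A+p)=\df A-1\ge1$. For $A\subseteq Q'$ with $\dim(\spn A\cap L)=j$, we have $\df(A+p+q)=\df A+2-2j$. This is positive, where for $j=2$ we use (b).
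\end{proof}

\begin{definition}
Let $S$ be an independent subset of $\spn P$ with $\spn S+L=\spn P$. We say that $S$ has {\em type} $0$, $a$ or $L$ according as $\spn S\cap L$ is $\{0\}$, $\{0,a\}$ for a point $a$, or $L$. If $S$ has type $0$, then $\pi_S:\spn P\to L$ is the projection along $\spn S$. The same notation is used for $Q$.
\end{definition}

The union of typed sets from the two sides is a basis of $M$ if their types are $0$ and $L$, or two distinct points.

The next lemma is where the argument fails for general binary matroids.

\begin{lemma}
\label{lem:trace}
$P'$ can be partitioned into sets of types $0$ and $L$. It can also be partitioned into two sets whose types are distinct points.
\end{lemma}

\begin{proof}
For $A\subseteq P'$, Lemmas \ref{lem:basic} and \ref{lem:strict} give $\df A\ge\dim(\spn A\cap L)$. By (R1), applied to $M_P$ and its contraction by the three points, $P'=S+T$ with $S$ of type $0$ and $T$ of type $L$.

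Now represent $M_P$ over $\mathbb Q$. Let $L'$ be the plane spanned by the three points, and let $\pi$ be the projection onto $L'$ along the span of $S$. Let $e^*$, $e\in T$, be the dual basis of $T$. For $u\in L'$ we have $u=\sum_{e\in T}e^*(u)\pi(e)$. Taking the trace gives
\[
\sum_{e\in T}e^*(\pi(e))=2 .
\]
Choose $e$ with $e^*(\pi(e))\ne0$. Then $S+e$ and $T-e$ are independent and span hyperplanes of $M_P$. The first hyperplane meets $L'$ in the line through $\pi(e)$, and the second does not contain $\pi(e)$. So no point lies in both. In the binary representation every hyperplane contains a point, and hence the types of $S+e$ and $T-e$ are distinct points.
\end{proof}

\begin{lemma}
\label{lem:opposite}
After possibly interchanging $x$ and $y$, we have $x\notin\spn Q$ and $y\notin\spn P$.
\end{lemma}

\begin{proof}
Suppose $x,y\in\spn P$. Then $Q'\subseteq E-x-y$ by Lemma \ref{lem:sides}(a), and $\lambda(Q')\le2$. So \eqref{eq:dual} gives $\df Q'\le2$, which is false.

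Suppose $x,y\in\spn Q$. Let $p,q$ be the two points given by Lemma \ref{lem:trace}, and solve $Q'+p+q$ in $M_Q$ for the targets $x,y$. If $p$ and $q$ lie in different parts of the solution, replace them by the subsets of $P'$ of types $p$ and $q$. If they lie in the same part, replace them by the subset of type $L$, and add the subset of type $0$ to the other part. In either case we obtain a solution of $Z$.
\end{proof}

\subsection{Targets on opposite sides}
\label{subsec:opposite}

We record the possible behavior of the two sides. In the following sets, $a$ and $b$ denote points.
\begin{align*}
\cA_P&=\{a\mid P'=S+T,\ S\text{ of type }0,\ T\text{ of type }L,\ \pi_S(x)=a\},\\
\cA_Q&=\{a\mid Q'=S+T,\ S\text{ of type }a,\ T\text{ of type }0,\ y\notin\spn S\},\\
\cR_P&=\{(a,b)\mid P'=S+T,\ S\text{ of type }a,\ T\text{ of type }b,\ x\notin\spn S\},\\
\cR_Q&=\{(a,b)\mid Q'=S+T,\ S\text{ of type }0,\ T\text{ of type }b,\ \pi_S(y)=a\}.
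\end{align*}
Let $I$ be the union of the two sets $S$ and let $B$ be the union of the two sets $T$. This is a solution if we start from distinct members of $\cA_P$ and $\cA_Q$, or from members of $\cR_P$ and $\cR_Q$ that differ in both coordinates. Therefore
\begin{description}
\item[(N1)] every member of $\cA_P$ equals every member of $\cA_Q$;
\item[(N2)] every member of $\cR_P$ agrees with every member of $\cR_Q$ in some coordinate.
\end{description}

\begin{lemma}
\label{lem:P}
\begin{enumerate}
\item[(a)] Let $p\notin P'$ and $u$ be points. Then some $(a,b)\in\cR_P$ has $a\ne u$ and $b\ne p$, or else $u\ne p$ and $\cA_P\ne\emptyset$.
\item[(b)] If some $(a,b)\in\cR_P$ has $a\ne b$, then $\cA_P\ne\emptyset$.
\item[(c)] If $a\in\cA_P$ and $p\ne a$ is a point, then some member of $\cR_P$ has second coordinate different from $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P'+p=I+B$ be a solution for the targets $x,u$. If $p\in B$, then $S=I$ and $T=B-p$ give the first alternative. If $p\in I$, then $u\ne p$, and $S=I-p$, $T=B$ give a member of $\cA_P$.

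(b) Let $S,T$ give $(a,b)$. The vector $a$ is a sum of elements of $S$, and one of these, say $e$, is outside $\spn T$. Then $S-e$ has type $0$, $T+e$ has type $L$, and $\pi_{S-e}(x)\ne0$.

(c) Let $S,T$ give $a$, and write $p$ as a sum of elements of $T$. Applying $\pi_S$, we find a summand $e$ with $\pi_S(e)\notin\{0,a\}$. Then $S+e$ has type $\pi_S(e)$ and does not span $x$, while the type of $T-e$ is a point other than $p$.
\end{proof}

\begin{lemma}
\label{lem:Q}
\begin{enumerate}
\item[(a)] Let $p,q$ be distinct points. Then some $(a,b)\in\cR_Q$ has $a\ne p$ and $b\ne q$, or else $\cA_Q$ has a member other than $q$.
\item[(b)] If some $(a,b)\in\cR_Q$ has $a\ne b$, then $\cA_Q$ has a member other than $a$.
\item[(c)] For at least two points $p$, some $(a,b)\in\cR_Q$ has $a\ne p$ and $b\ne p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q'+p+q=I+B$ be a solution for the targets $y,q$. Then $q\in B$. If $p\in I$, take $S=I-p$ and $T=B-q$. If $p\in B$, take $S=I$ and $T=B-p-q$. These give the two alternatives.

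(b) Let $S,T$ give $(a,b)$, and write $b$ as a sum of elements of $T$. Some summand $e$ has $\pi_S(e)\notin\{0,a\}$. Then $T-e$ has type $0$, and $S+e$ has type $\pi_S(e)$ and does not span $y$.

(c) Suppose that $Q'+2p+y$ is a sum of two bases of $M_Q$. For a point $u\ne p$, so is $Q'+2p+u$, by Lemma \ref{lem:sides}(c). In a solution $Q'+2p=I+B$ for the targets $y,u$, both parts contain $p$. Then $S=I-p$ and $T=B-p$ give the required pair.

Now suppose that $Q'+2p+y$ is not a sum of two bases. Every nonempty subset of $Q'+p$ has $\df\ge1$. So by (R1) there is $A\subseteq Q'$ with $\df(A+p)=1$ and $y\in\spn{A+p}$. As $y\notin L$, the set $A$ is nonempty. It follows that $\df A=2$ and $p,y\in\spn A$.

It remains to show that this cannot happen for two points. Let $A_1,A_2$ be the corresponding sets, and put $d=\dim(\spn{A_1}\cap\spn{A_2})\ge1$. By Lemma \ref{lem:sides}(b),
\[
3\le\df(A_1\cup A_2)=4-2d+|A_1\cap A_2| .
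\]
Thus $A_1\cap A_2$ is nonempty and $\df(A_1\cap A_2)\le2d-|A_1\cap A_2|\le1$. By Lemma \ref{lem:strict} it is a single element. Hence $d=1$, this element is $y$, and equality holds in the display. So $A_1\cup A_2=Q'=Q$ by Lemma \ref{lem:sides}(b).

Since $|Q|\ge6$, we may assume $|A_1|\ge3$. Put $A=A_1-y\subseteq E-x-y$. Then $\df A$ is $1$ or $3$, and Lemma \ref{lem:strict} gives $\df A=3$. On the other hand, $E-A=P\cup A_2$ and $A_2$ spans a point, so
\[
\lambda(A)\le\rk A_1+(\rk P+\rk A_2-1)-r=\rk P+\rk Q-r=2 .
\]
This contradicts \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
We show that (N1) and (N2) cannot both hold. The sets $\cR_P$ and $\cR_Q$ are nonempty, by Lemma \ref{lem:P}(a) with $u=p$ and by Lemma \ref{lem:Q}(c).

\begin{description}
\item[Case 1] $\cA_P$ or $\cA_Q$ is empty.\\
Suppose $\cA_P=\emptyset$. By Lemma \ref{lem:P}(b), every member of $\cR_P$ has the form $(a,a)$. Given a point $a$, name the other two points $p,u$ so that $p\notin P'$. Then Lemma \ref{lem:P}(a) gives $(a,a)\in\cR_P$. So $\cR_P$ contains all three diagonal pairs. No pair agrees with each of them in some coordinate, contrary to (N2). If $\cA_Q=\emptyset$, we argue in the same way with Lemma \ref{lem:Q}(a) and (b).

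\item[Case 2] Both sets are nonempty.\\
By (N1), we can name the points $p_1,p_2,p_3$ so that $\cA_P=\cA_Q=\{p_3\}$. By Lemma \ref{lem:Q}(b), the only possible member of $\cR_Q$ with first coordinate $p_3$ is $(p_3,p_3)$. Hence Lemma \ref{lem:Q}(a) with $q=p_3$ gives
\[
(p_1,b_1),\ (p_2,b_2)\in\cR_Q,\qquad b_1,b_2\in\{p_1,p_2\}.
\]
If $b_1=b_2$, then by (N2) every member of $\cR_P$ has second coordinate $b_1$, contrary to Lemma \ref{lem:P}(c). So $b_1\ne b_2$, and (N2) gives $\cR_P\subseteq\{(p_1,b_2),(p_2,b_1)\}$. By Lemma \ref{lem:P}(c), both pairs occur.
\begin{description}
\item[Case 2-1] $(b_1,b_2)=(p_1,p_2)$.\\
Choose $p\in\{p_1,p_2\}$ outside $P'$. Then $(p,p)\in\cR_Q$, and Lemma \ref{lem:P}(a) with $u=p$ contradicts (N2).
\item[Case 2-2] $(b_1,b_2)=(p_2,p_1)$.\\
Now $\cR_P$ contains $(p_1,p_1)$ and $(p_2,p_2)$. Lemma \ref{lem:Q}(c) applies to at least one of $p_1,p_2$, again contradicting (N2).
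\end{description}
\end{description}
Hence there is no regular counterexample.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We close with two consequences of the proof and some remarks on the bound.

\subsection{Common bases}

Laso\'n \cite{lason} asks for one common basis in two decompositions whose sums differ by one replacement. For regular matroids all bases but one can be made common, which is best possible.

\begin{proposition}
Let $M$ have the Seymour--White property, and let $x\ne y$. If $\alpha$ and $\alpha-x+y$ are sums of $k$ bases, then they have such decompositions with $k-1$ bases in common.
\end{proposition}

\begin{proof}
Take any decomposition of $\alpha$. Then $y\reach x$, since otherwise $\alpha-x+y$ would have more than $k\rk F$ elements in the tight set $F$ of elements reachable from $y$. So the rows violate the digraph with the single arc $x\to y$ of length $-1$. Lemma \ref{lem:merge} gives a decomposition of $\alpha$ with a row $C$ such that $G(C)$ has a path from $y$ to $x$. A path in $G(C)$ has at most one arc, so $C-x+y$ is a basis.
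\end{proof}

\subsection{Binary matroids}

The failure of the Seymour--White property for binary matroids is due to Ercan \cite{ercan}. Section \ref{sec:structure} shows that there is only one minimal obstruction among them.

\begin{proposition}
A binary matroid has the Seymour--White property if and only if it has no $S_8$ minor.
\end{proposition}

\begin{proof}
Fix a vector $w\in\mathbb F_2^4$ of odd weight, and let $Z$ consist of the other seven vectors of odd weight. Take $x\in Z$ and $y=x+w$. The vectors $Z+y$ represent $S_8$. Subsets of $Z$ of rank $1,2,3,4$ have at most $1,2,4,7$ elements, so $Z$ is critical. A hyperplane avoiding $x$ and $y$ contains $w$, and hence exactly three elements of $Z$. The other four sum to zero. So there is no solution, and a matroid with an $S_8$ minor does not have the property.

Conversely, the binary matroids with no $S_8$ minor form a class closed under minors and duality. A minimal counterexample in it is 3-connected by Lemma \ref{lem:connected}, and is not regular by Proposition \ref{prop:regular}. By a consequence of Seymour's splitter theorem (see \cite{cw}), a 3-connected nonregular binary matroid with no $S_8$ minor is $F_7$, $F_7^*$ or $AG(3,2)$.

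Any five points of $F_7$ contain a triangle, so Lemma \ref{lem:strict} excludes $F_7$ and, by duality, $F_7^*$. For $AG(3,2)$ we may assume $Z=E-x$. Let $I$ consist of three points of a plane avoiding $x$ and $y$. Complements of bases of $AG(3,2)$ are bases, so $I$ and $E-I-x$ form a solution.
\end{proof}

In particular, the bound on quadratic moves in Theorem \ref{thm:main} holds for all binary matroids with no $S_8$ minor.

\subsection{Sharpness of the bound}

If every row is disjoint from its target, then at least $kr/2$ symmetric exchanges are needed. So for fixed $r$ the linear dependence on $k$ in Theorem \ref{thm:main} is optimal. We do not know the correct exponent of $r$. Any improvement of (R3) carries over to all $k$, because Section \ref{sec:main} reduces the problem to pairs of rows. Our theorem bounds the length of a shortest exchange sequence. We have not shown that the solutions in Proposition \ref{prop:regular} can be found in polynomial time.

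\end{document}
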